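# Short proofs of the improved Fréchet–Hoeffding bounds and of stochastic dominance for quasi-copulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lux and Papapantoleon bound the expectation of $f(\mathbf S)$ when the marginals of $\mathbf S$ are known and its copula is known on a subset of $[0,1]^d$. Their result rests on two theorems: improved Fréchet–Hoeffding bounds on the copula, and an integral characterization of the orthant orders on quasi-copulas. We give short, self-contained proofs of both, in every dimension and without additional assumptions. The first follows from one chain of inequalities. The second follows from inclusion–exclusion and the expansion of a product of difference operators, with no induction on the dimension. We also show by an example that their sufficient condition for the lower bound to be a proper quasi-copula is incorrect as stated.

**Keywords:** improved Fréchet–Hoeffding bounds, quasi-copulas, orthant orders, dependence uncertainty.

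## 1. Introduction

The marginal distributions of a random vector $\mathbf S=(S_1,\dots,S_d)$ are often much better known than its dependence structure. The expectation of a payoff $f(\mathbf S)$ can then only be bounded. A classical approach has two steps. One first encloses the copula of $\mathbf S$ between two functions, and then shows that the expectation respects this enclosure.

For the first step, the Fréchet–Hoeffding bounds are always available. Tankov [10] improved them for $d=2$ when the copula is known on a compact set. In higher dimensions, Rodríguez-Lallena and Úbeda-Flores [8] treated a prescription at one point, and Puccetti, Rüschendorf and Manko [7] gave related bounds on distribution functions. For the second step, Rüschendorf [9] related the orthant orders on distributions to $\Delta$-monotonic functions; see also Müller and Stoyan [5]. The improved bounds, however, are in general only quasi-copulas, and these need not induce measures.

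Lux and Papapantoleon [3] carried out both steps for quasi-copulas in every dimension. Their Theorem 3.1 provides the bounds, and their Theorem 5.5 shows that a suitable extension of the expectation is monotonic in the orthant orders. Papapantoleon and Yanez Sarmiento [6] later found a closed form for this extension, while referring to [3] for its monotonicity. Ansari [1] corrected and generalized the underlying integration by parts formula, and Ansari, Lütkebohmert, Neufeld and Sester [2] extended the approach to the supermodular order. We prove both theorems of [3] directly.

In Section 3 we derive the improved bounds. The formulas are one-sided versions of the Lipschitz extension formulas of McShane [4], and the closest proof is that of [10, Theorem 1(i)] for $d=2$. The saving here is modest. A single chain of inequalities replaces the one-point case, the passage from points to sets, and the computation of the boundary values.

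Section 4 contains the main simplification, which concerns the integral characterization. The difficulty lies in the lower orthant order, because the extended expectation is a sum of integrals that are not individually monotonic. We regroup this sum according to the margins of the quasi-copula. Each margin is then integrated against a measure whose box masses are single mixed differences of $f$, so its sign can be read off from the hypothesis. The expansion we use is the familiar anchored decomposition behind multivariate summation by parts; see Zaremba [11] and [1]. To our knowledge, it has not been used in this way to prove the theorem for quasi-copulas.

Finally, in Section 5 we combine the two theorems to bound expectations. The counterexample is given in Appendix A.

## 2. Notation and preliminary results

Let $d\ge2$, $[d]=\{1,\dots,d\}$ and $\mathbb R_+=[0,\infty)$. Vectors are compared componentwise, and "increasing" is meant in the weak sense. For $I\subseteq[d]$ we write $\mathbf u_I=(u_i)_{i\in I}$.

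**Definition 2.1.** A *quasi-copula* is a function $Q\colon[0,1]^d\to[0,1]$ with the following properties.

- **(QC1)** $Q(\mathbf u)=0$ if some coordinate is $0$, and $Q(\mathbf u)=u_i$ if all coordinates other than $u_i$ are $1$.
- **(QC2)** $Q$ is increasing in each variable.
- **(QC3)** $|Q(\mathbf u)-Q(\mathbf v)|\le\sum_i|u_i-v_i|$ for all $\mathbf u,\mathbf v$.

The set of quasi-copulas is denoted by $\mathcal Q^d$. It contains the *copulas*, i.e. the distribution functions on $[0,1]^d$ with uniform marginals.

By (QC2) and (QC1) we have $Q(\mathbf u)\le u_i$, and by (QC3) we have $1-Q(\mathbf u)\le\sum_i(1-u_i)$. This gives the Fréchet–Hoeffding bounds

$$
W_d(\mathbf u):=\max\Big(0,\sum_i u_i-d+1\Big)\le Q(\mathbf u)\le\min_i u_i=:M_d(\mathbf u). \tag{2.1}
$$

The *margin* $Q_I(\mathbf u_I)$ is obtained from $Q(\mathbf u)$ by setting the coordinates outside $I$ to $1$; in particular $Q_\emptyset=1$. Its *survival function* is

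$$
\widehat Q_I(\mathbf u_I)=\sum_{J\subseteq I}(-1)^{|J|}Q_J(\mathbf u_J), \tag{2.2}
$$

and we put $\widehat Q=\widehat Q_{[d]}$. By (QC1), $\widehat Q_I(\mathbf u_I)$ is obtained from $\widehat Q(\mathbf u)$ by setting the coordinates outside $I$ to $0$.

**Definition 2.2.** The *lower orthant order* $Q\preceq_{LO}Q'$ means that $Q\le Q'$ pointwise. The *upper orthant order* $Q\preceq_{UO}Q'$ means that $\widehat Q\le\widehat{Q'}$ pointwise.

The first relation thus implies $Q_I\le Q'_I$ for all $I$, and the second implies $\widehat Q_I\le\widehat{Q'}_I$ for all $I$.

For functions on $\mathbb R_+^d$, let $E^k_t$ be the operator that sets the $k$-th argument to $t$, and let $\Delta^k_{a,b}=E^k_b-E^k_a$. Operators acting on different arguments commute. A *$J$-box* is a set $B=\prod_{j\in J}(a_j,b_j]$ with $0\le a_j\le b_j<\infty$, and we write

$$
\Delta_B=\prod_{j\in J}\Delta^j_{a_j,b_j}.
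$$

The function $\Delta_Bf$ does not depend on the arguments in $J$.

**Definition 2.3.** A function $f\colon\mathbb R_+^d\to\mathbb R$ is *$\Delta$-monotonic* if $\Delta_Bf\ge0$ for all $J$-boxes $B$ with $|J|\ge2$. It is *$\Delta$-antitonic* if $(-1)^{|J|}\Delta_Bf\ge0$ for all such boxes.

As in [3], no condition is placed on first-order differences. We will use the following standard fact.

> **(P)** A finite signed Borel measure on $(0,n]^J$ that is nonnegative on boxes is nonnegative.

Indeed, the finite disjoint unions of boxes form an algebra generating the Borel sets, and the sets of nonnegative measure form a monotone class.

## 3. Improved Fréchet–Hoeffding bounds for prescribed values

Set $\delta(\mathbf v,\mathbf u)=\sum_i(v_i-u_i)^+$. The following is [3, Theorem 3.1]. There the set $\mathcal S$ is compact, in which case the supremum and infimum below are attained.

**Theorem 3.1.** *Let $\mathcal S\subseteq[0,1]^d$ and $Q^*\in\mathcal Q^d$, and define*

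$$
\begin{aligned}
\underline Q(\mathbf u)&=\max\Big(W_d(\mathbf u),\ \sup_{\mathbf x\in\mathcal S}\big\{Q^*(\mathbf x)-\delta(\mathbf x,\mathbf u)\big\}\Big),\\
\overline Q(\mathbf u)&=\min\Big(M_d(\mathbf u),\ \inf_{\mathbf x\in\mathcal S}\big\{Q^*(\mathbf x)+\delta(\mathbf u,\mathbf x)\big\}\Big).
\end{aligned}\tag{3.1}
$$

*Every $Q\in\mathcal Q^d$ that agrees with $Q^*$ on $\mathcal S$ satisfies $\underline Q\le Q\le\overline Q$, with equality on $\mathcal S$. Both bounds are quasi-copulas, and are therefore sharp.*

*Proof.* Let $Q$ be as stated, for instance $Q=Q^*$. By (QC2) and (QC3),

$$
Q(\mathbf v)\le Q(\mathbf u\vee\mathbf v)\le Q(\mathbf u)+\delta(\mathbf v,\mathbf u),
$$

where $\vee$ is the componentwise maximum. Apply this with either of the two points in $\mathcal S$. Together with (2.1), it gives

$$
W_d\le\underline Q\le Q\le\overline Q\le M_d. \tag{3.2}
$$

For $\mathbf u\in\mathcal S$, the choice $\mathbf x=\mathbf u$ in (3.1) gives $\overline Q(\mathbf u)\le Q^*(\mathbf u)\le\underline Q(\mathbf u)$, so the three middle terms of (3.2) coincide. At the points named in (QC1) we have $W_d=M_d$, so all five terms coincide and the bounds satisfy (QC1). Finally, every term in (3.1) is increasing and $1$-Lipschitz in $\mathbf u$, and suprema and infima preserve (QC2) and (QC3). ∎

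## 4. The orthant orders and the quasi-expectation

Fix distribution functions $F_1,\dots,F_d$ of nonnegative random variables. Write $F_I(\mathbf x_I)=(F_i(x_i))_{i\in I}$ and $F=F_{[d]}$.

We call $f\colon\mathbb R_+^d\to\mathbb R$ *measure inducing* if, for every $I$ with $|I|\ge2$, there is a signed Borel measure $\mu_I$ on $(0,\infty)^I$ with

$$
\mu_I(B)=\Delta_Bf(\mathbf 0)\qquad\text{for all $I$-boxes }B.
$$

These are the measures denoted by $\mu_{f_I}$ in [3], and they are finite on bounded sets. For a right-continuous $\Delta$-monotonic or $\Delta$-antitonic function they exist by the Lebesgue–Stieltjes construction.

**Definition 4.1.** For measure inducing $f$, the *quasi-expectation* of $Q\in\mathcal Q^d$ is

$$
\pi_f(Q)=c_f+\sum_{|I|\ge2}T_I(Q),\qquad T_I(Q)=\int_{(0,\infty)^I}\widehat Q_I\circ F_I\,\mathrm d\mu_I. \tag{4.1}
$$

Here $c_f=\sum_i\int f(t\mathbf e_i)\,\mathrm dF_i(t)-(d-1)f(\mathbf 0)$, and $\mathbf e_i$ is the $i$-th unit vector. We say that *the integrals exist* if $f$ is measure inducing and all these integrals converge absolutely.

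**Remark 4.2.** Formula (4.1) is the closed form found in [6, Section 3]. In [3, Definition 5.4] the operator is instead defined, up to a constant, as the last term $\varphi^{[d]}$ of a recursion of the form

$$
\sum_{\emptyset\ne J\subseteq I}(-1)^{|I|-|J|}\varphi^J(Q)=T_I(Q)+\kappa_I ,
$$

where $\kappa_I$ does not depend on $Q$, and $T_I=0$ for $|I|=1$. If we sum over all nonempty $I$, every $\varphi^J$ with $J\ne[d]$ cancels. Hence the two definitions agree up to a constant independent of $Q$, which plays no role in the theorem below.

The key observation is that the measures $\mu_I$, which record the differences of $f$ at the origin, add up to the differences of $f$ at the opposite corner of a cube.

**Lemma 4.3.** *Let $f$ be measure inducing, $n>0$ and $|J|\ge2$. Define a finite signed measure on $(0,n]^J$ by*

$$
\nu^n_J(A)=\sum_{I\supseteq J}\mu_I\big(A\times(0,n]^{I\setminus J}\big).
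$$

*Then $\nu^n_J(B)=\Delta_Bf(n,\dots,n)$ for every box $B\subseteq(0,n]^J$.*

*Proof.* Write $E^k_{y_k}=E^k_0+\Delta^k_{0,y_k}$ and multiply out. For any $J\subseteq[d]$, any $J$-box $B$ and any $\mathbf y\in\mathbb R_+^d$, this gives

$$
\Delta_Bf(\mathbf y)=\prod_{k\notin J}\big(E^k_0+\Delta^k_{0,y_k}\big)\Delta_Bf=\sum_{I\supseteq J}\Delta_{B\times\prod_{k\in I\setminus J}(0,y_k]}\,f(\mathbf 0). \tag{4.2}
$$

Now take $\mathbf y=(n,\dots,n)$. ∎

We can now prove [3, Theorem 5.5].

**Theorem 4.4.** *Let $Q,Q'\in\mathcal Q^d$.*

*(i) If $Q\preceq_{LO}Q'$, then $\pi_f(Q)\le\pi_f(Q')$ for every $\Delta$-antitonic $f$ for which the integrals exist.*

*(ii) If $Q\preceq_{UO}Q'$, then $\pi_f(Q)\le\pi_f(Q')$ for every $\Delta$-monotonic $f$ for which the integrals exist.*

*If $F_1,\dots,F_d$ are continuous, then both converses hold.*

*Proof.* Put $D_J=Q'_J-Q_J$ and $\widehat D_I=\widehat{Q'}_I-\widehat Q_I$. By (QC1), $D_J=0$ for $|J|\le1$. Dominated convergence gives

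$$
\pi_f(Q')-\pi_f(Q)=\lim_{n\to\infty}\sum_{|I|\ge2}\int_{(0,n]^I}\widehat D_I\circ F_I\,\mathrm d\mu_I. \tag{4.3}
$$

On these cubes the integrands are bounded and the measures are finite. We may therefore insert (2.2) and collect, for each $J$, the terms containing $D_J$. They depend on $\mathbf x_J$ only, so

$$
\pi_f(Q')-\pi_f(Q)=\lim_{n\to\infty}\sum_{|J|\ge2}(-1)^{|J|}\int_{(0,n]^J}D_J\circ F_J\,\mathrm d\nu^n_J. \tag{4.4}
$$

In case (i) we have $D_J\ge0$, while $(-1)^{|J|}\nu^n_J\ge0$ by Lemma 4.3 and (P). Hence (4.4) is nonnegative. In case (ii) we have $\widehat D_I\ge0$, while $\mu_I\ge0$ by (P). Hence (4.3) is nonnegative.

For the converses, fix $\mathbf a\in(0,\infty)^d$ and consider

$$
g(\mathbf x)=\prod_i\mathbf 1_{\{x_i\ge a_i\}},\qquad h(\mathbf x)=\prod_i\mathbf 1_{\{x_i<a_i\}}.
$$

Over an interval $(\alpha,\beta]$, the $i$-th factor of $g$ has increment $\mathbf 1_{\{\alpha<a_i\le\beta\}}$, and that of $h$ has the opposite increment. Thus $g$ is $\Delta$-monotonic and $h$ is $\Delta$-antitonic. Each $\mu_I$ is zero or a signed point mass at $\mathbf a_I$, so the integrals exist.

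- For $g$, the measure $\mu_{[d]}$ is the unit mass at $\mathbf a$. The other $\mu_I$ vanish, because each factor of $g$ is zero at $0$. So (4.3) equals $(\widehat{Q'}-\widehat Q)(F(\mathbf a))$.
- For $h$ and $n\ge\max_ia_i$, the measure $(-1)^d\nu^n_{[d]}$ is the unit mass at $\mathbf a$. The other $\nu^n_J$ vanish by Lemma 4.3, because each factor of $h$ is zero at $n$. So (4.4) equals $(Q'-Q)(F(\mathbf a))$.

If the marginals are continuous, the points $F(\mathbf a)$ cover $(0,1)^d$. Both converses now follow from the continuity of $Q$ and $Q'$. ∎

**Remark 4.5.** The regrouping in (4.4) cannot be replaced by a termwise comparison. Take $d=3$ and $f=h$, with $F(\mathbf a)=(\frac12,\frac12,\frac12)$. Then $T_{[3]}(W_3)=\frac12$ and $T_{[3]}(M_3)=-\frac12$, although $W_3\preceq_{LO}M_3$. The proof in [3] first treats functions with $f(\mathbf x)=\Delta_{(0,\mathbf x]}f$ and leaves the general case to an induction. Passing to this part of $f$ does not preserve $\Delta$-antitonicity, since it turns $h$ into $-g$ when $d=3$. The proof above needs no such reduction.

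**Remark 4.6.** The argument also covers three variants.

1. The direct implications use the $F_i$ only as Borel maps into $[0,1]$. They remain valid if each $F_i(x)$ in $T_I$ is replaced by $F_i(x-)$.
2. The $T_I$ may be infinite, provided the sums in (4.1) are defined. We have compared the truncated sums for every $n$, and each truncated integral converges by monotone convergence applied to its positive and negative parts.
3. For left-continuous payoffs, as in [6], use intervals $[a,b)$ throughout. In the converses, take $\prod_i\mathbf 1_{\{x_i>a_i\}}$, $\prod_i\mathbf 1_{\{x_i\le a_i\}}$ and $n>\max_i a_i$.

## 5. Application to bounds on expectations

Identity (4.2) also links the quasi-expectation to the ordinary expectation. Let $\pi_f^-$ be the operator (4.1) with $F_i(x-)$ in place of $F_i(x)$ in the terms $T_I$. For continuous marginals, $\pi_f^-=\pi_f$. Left limits are needed when jumps of $f$ meet atoms of the marginals; compare [1].

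**Corollary 5.1.** *Let $\mathbf S$ have marginals $F_1,\dots,F_d$ and a copula $C$ that agrees with $Q^*\in\mathcal Q^d$ on $\mathcal S$. If $f$ is $\Delta$-antitonic and the integrals exist for $\underline Q$, $C$ and $\overline Q$, then*

$$
\pi^-_f(\underline Q)\le\mathbb E[f(\mathbf S)]\le\pi^-_f(\overline Q).
$$

*Proof.* By Theorems 3.1 and 4.4 and Remark 4.6, it suffices to show that $\mathbb E[f(\mathbf S)]=\pi_f^-(C)$. With $J=\emptyset$, identity (4.2) reads

$$
f(\mathbf y)=\sum_if(y_i\mathbf e_i)-(d-1)f(\mathbf 0)+\sum_{|I|\ge2}\mu_I\big((\mathbf 0,\mathbf y_I]\big).
$$

Put $\mathbf y=\mathbf S$ and take expectations. Each $\mu_I$ has constant sign by (P), so Tonelli's theorem gives

$$
\mathbb E\big[\mu_I((\mathbf 0,\mathbf S_I])\big]=\int\mathbb P(\mathbf S_I\ge\mathbf x_I)\,\mathrm d\mu_I(\mathbf x_I).
$$

By inclusion–exclusion, the integrand equals $\widehat C_I\big((F_i(x_i-))_{i\in I}\big)$. ∎

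When $\mathbf S$ is a vector of asset prices under a pricing measure, these are model-free bounds on the price of the option $f(\mathbf S)$, as in [3, Section 6].

## 6. Conclusion

The improved Fréchet–Hoeffding bounds follow from the chain (3.2). The integral characterization of the orthant orders follows from writing one difference in the two forms (4.3) and (4.4), which make the upper and the lower orthant order visible respectively. Neither proof uses induction on the dimension, an integration by parts theorem, or the corresponding result for copulas.

## Appendix A. Can the lower bound be a copula?

The bounds may certainly fail to be copulas, as $W_3$ shows. Theorem 4.2 of [3] asserts that $\underline Q$ is never a copula when $d=3$, $\mathcal S=\prod_{i=1}^3\big([0,1]\setminus(s_i,t_i)\big)$, and

$$
0<Q^*(\mathbf t)-Q^*(\mathbf s)<\sum_i(t_i-s_i),\qquad Q^*(\mathbf s)\ge W_3(\mathbf t).
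$$

This assertion is not used above, and the next example shows that it does not hold as stated.

**Example A.1.** Take $Q^*=M_3$ and the disjoint gaps $G_i=(s_i,t_i)=(\frac i{10},\frac{i+1}{10})$. The hypotheses hold, since $0<\frac1{10}<\frac3{10}$ and $W_3(\mathbf t)=0$.

Let $U$ be uniform on $[0,1]$. Put $V_i=s_i+t_i-U$ if $U\in G_i$, and $V_i=U$ otherwise. The distribution function $K$ of $(V_1,V_2,V_3)$ is a copula. For $x\notin G_i$ we have $\{V_i\le x\}=\{U\le x\}$, so $K=M_3$ on $\mathcal S$. Theorem 3.1 then gives $\underline Q\le K$.

For the reverse inequality, fix $\mathbf u$ and let $m=\min_ju_j$. If $m$ lies in no gap, then $(m,m,m)\in\mathcal S$, and hence $\underline Q(\mathbf u)\ge m\ge K(\mathbf u)$.

If $m\in G_i$, put $v=\min(t_i,\min_{j\ne i}u_j)$ and $w=\min(t_i,u_i)$. The event $\{\mathbf V\le\mathbf u\}$ is impossible when $U\ge t_i$, since then every $V_j\ge t_i>m$. When $U\in G_i$, it requires $s_i+t_i-w\le U\le v$. Therefore

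$$
K(\mathbf u)\le s_i+(v+w-s_i-t_i)^+=\max(s_i,\ v+w-t_i).
$$

The point $(s_i,s_i,s_i)$ belongs to $\mathcal S$, and so does the point with $i$-th coordinate $t_i$ and the other two coordinates equal to $v$. In (3.1) they contribute $s_i$ and $v+w-t_i$, respectively. Thus $\underline Q=K$, which is a copula.

The argument in [3] assumes that, on the box $[\mathbf s,\mathbf t]$, the supremum in (3.1) is attained at $\mathbf s$ or $\mathbf t$. In this example other vertices of the box give larger values.

## References

[1] J. Ansari. On a version of a multivariate integration by parts formula for Lebesgue integrals. arXiv:2203.06772.

[2] J. Ansari, E. Lütkebohmert, A. Neufeld and J. Sester. Improved robust price bounds for multi-asset derivatives under market-implied dependence information. arXiv:2204.01071.

[3] T. Lux and A. Papapantoleon. Improved Fréchet–Hoeffding bounds on $d$-copulas and applications in model-free finance. *Ann. Appl. Probab.* 27 (2017), 3633–3671. arXiv:1602.08894.

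[4] E. J. McShane. Extension of range of functions. *Bull. Amer. Math. Soc.* 40 (1934), 837–842.

[5] A. Müller and D. Stoyan. *Comparison Methods for Stochastic Models and Risks.* Wiley, 2002.

[6] A. Papapantoleon and P. Yanez Sarmiento. Detection of arbitrage opportunities in multi-asset derivatives markets. arXiv:2002.06227.

[7] G. Puccetti, L. Rüschendorf and D. Manko. VaR bounds for joint portfolios with dependence constraints. *Depend. Model.* 4 (2016), 368–381.

[8] J. A. Rodríguez-Lallena and M. Úbeda-Flores. Best-possible bounds on sets of multivariate distribution functions. *Comm. Statist. Theory Methods* 33 (2004), 805–820.

[9] L. Rüschendorf. Inequalities for the expectation of $\Delta$-monotone functions. *Z. Wahrsch. Verw. Gebiete* 54 (1980), 341–349.

[10] P. Tankov. Improved Fréchet bounds and model-free pricing of multi-asset options. *J. Appl. Probab.* 48 (2011), 389–403. arXiv:1004.4153.

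[11] S. K. Zaremba. Some applications of multidimensional integration by parts. *Ann. Polon. Math.* 21 (1968), 85–96.
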